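\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HWP}{\mathrm{HWP}}

\title{On the Hamilton-Waterloo Problem\\
with an odd cycle length dividing the other:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $K_v^*$ for the complete graph of order $v$, with a perfect matching
deleted when $v$ is even. The uniform Hamilton-Waterloo problem is to decide
when $K_v^*$ splits into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors.
Burgess, Danziger and Traetta settled the case in which $M$ is an odd divisor
of $N$, up to five families of possible exceptions.

We give a short proof of their theorem. One explicit matrix and one switch on
a $4$-cycle take the place of their case-by-case constructions, of Skolem
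sequences, and of the theorems on Hamiltonian factorizations of Cayley graphs.
The same argument removes the family of possible exceptions with $\beta=2$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $C_\ell$ for a cycle
of length $\ell$, and $tG$ for $t$ vertex-disjoint copies of a graph $G$. The
graph $K_v^*$ is the complete graph $K_v$ for odd $v$, and $K_v$ with a perfect
matching deleted for even $v$.

A {\em $2$-factor} of $G$ is a $2$-regular spanning subgraph. It is a
{\em $C_\ell$-factor} if all of its cycles have length $\ell$, and a
{\em Hamiltonian cycle} if it is connected. A partition of the edges of $G$
into $2$-factors is a {\em $2$-factorization}, and a partition into
$C_\ell$-factors is a {\em $C_\ell$-factorization}. For $K_v^*$, the existence
of the latter is the uniform case of the Oberwolfach Problem, whose solution
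is classical.

\begin{theorem}[\cite{AH,ASSW,HS,RW}]\label{OP}
Let $v,\ell\geq3$ with $\ell\mid v$. Then $K_v^*$ has a $C_\ell$-factorization
unless $(\ell,v)\in\{(3,6),(3,12)\}$.
\end{theorem}

The graph $G[n]$ has vertex set $V(G)\times\Z_n$, with $(u,x)$ adjacent to
$(u',x')$ exactly when $uu'$ is an edge of $G$. Thus $K_t[z]$ is the complete
equipartite graph with $t$ parts of size $z$, and $K_t[z][n]\cong K_t[zn]$.
Liu extended Theorem~\ref{OP} to these graphs. We need his result only for
$t\geq3$.

\begin{theorem}[\cite{Liu00,Liu03}]\label{Liu}
Let $\ell,t\geq3$ and $z\geq1$, with $\ell\mid tz$ and $(t-1)z$ even. Then
$K_t[z]$ has a $C_\ell$-factorization unless
$(\ell,t,z)\in\{(3,3,2),(3,6,2),(3,3,6)\}$.
\end{theorem}

The uniform Hamilton-Waterloo Problem allows two cycle lengths. Following
\cite{BDT}, we write $(\alpha,\beta)\in\HWP(G;M,N)$ if $G$ has a
$2$-factorization made up of $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors,
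and we shorten $\HWP(K_v^*;M,N)$ to $\HWP(v;M,N)$. Much is known when $M$ and
$N$ are both odd \cite{BDT1,BDT2} or both even \cite{BD,BDD,BDTeven}. For
opposite parities, Asplund et al.\ \cite{Asplund} studied $(M,N)=(3,3n)$, and
Burgess, Danziger and Traetta \cite{BDT} treated every odd divisor $M$ of $N$.
Keranen and Pastine \cite{KP} and Burgess, Danziger, Pastine and Traetta
\cite{BDPT} reach pairs with $M\nmid N$ as well. However, when $N$ is even and
$M$ is an odd divisor of $N$, their theorems require $v/N$ to be even, so they
do not contain the theorem of \cite{BDT}.

The purpose of this paper is to give a short proof of that theorem, in the
following slightly stronger form.

\begin{theorem}\label{main}
Let $M\geq3$ be odd, let $N>M$ be a multiple of $M$, and let $v,\alpha,\beta$
be positive integers. Assume that
\[
\beta\neq1,\qquad N\notin\{2M,6M\},\qquad v\notin\{N,2N,4N\},\qquad
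(M,v)\neq(3,6N).
\]
Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if $N\mid v$ and
$\alpha+\beta=\lfloor\frac{v-1}{2}\rfloor$.
\end{theorem}

The statement in \cite{BDT} has one more possible exception, namely $\beta=2$
with $N\equiv2M\pmod{4M}$. Some instances of it are covered by \cite{KP,BDPT}.

We keep the reduction of \cite{BDT}, which uses Theorems~\ref{OP}
and~\ref{Liu} to pass from $K_v^*$ to $C_M[n]$, where $n=N/M$. The difficulty
lies in splitting $C_M[n]$ into $y$ Hamiltonian cycles and $n-y$
$C_M$-factors. In \cite{BDT} this is done, for $M$ of either parity, with
several families of matrices that depend on $n$ and $y$ modulo $4$. These are
combined with extended Skolem sequences, a lemma of H\"aggkvist \cite{Hagg},
and the theorems of Bermond, Favaron and Mah\'eo \cite{BFM} and Westlund
\cite{We} on Cayley graphs of degree $4$ and $6$. We show that, for odd $M$,
one matrix serves for all $2\leq y\leq n$. At most two of the factors that it
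produces are of the wrong type, and exchanging four edges repairs both at
once. Theorems~\ref{OP} and~\ref{Liu} are the only results that we quote.

Section~\ref{prelim} contains three elementary lemmas. We factorize $C_M[n]$
in Section~\ref{cycle} and deduce Theorem~\ref{main} in Section~\ref{complete}.

\section{Preliminaries}\label{prelim}

Throughout this section $M\geq3$ and $n\geq2$. We take $C_M[n]$ to have vertex
set $\Z_M\times\Z_n$ and edges $(i,x)(i+1,x')$.

\subsection{Factors of $C_M[n]$ from matrices}

For a row $R=(r_0,\ldots,r_{M-1})$ of elements of $\Z_n$, let $\sigma(R)$ be
the sum of its entries, and let $F(R)$ be the $2$-factor of $C_M[n]$ with edges
\[
(i,x)(i+1,x+r_i),\qquad i\in\Z_M,\ x\in\Z_n.
\]
Directing each edge from $(i,x)$ to $(i+1,x+r_i)$ turns the cycles of $F(R)$
into directed cycles. The next lemma is the method of row-sum matrices
\cite{BDT2,BDPT}.

\begin{lemma}\label{rows}
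\begin{enumerate}
\item Let $g=\gcd(\sigma(R),n)$. Then $F(R)$ consists of $g$ cycles of length
$Mn/g$, and $(i,x)$ and $(i,x')$ are on the same cycle if and only if
$x\equiv x'\pmod g$.
\item If every column of an $n\times M$ matrix is a permutation of $\Z_n$, then
the factors $F(R)$ given by its rows form a $2$-factorization of $C_M[n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting at $(i,x)$, the directed cycle first returns to $\{i\}\times\Z_n$
after $M$ steps, at $(i,x+\sigma(R))$. This gives the first part. For the
second, the edge $(i,x)(i+1,x')$ belongs to $F(R)$ precisely when $r_i=x'-x$,
and exactly one row has this property.
\end{proof}

\subsection{Switching on a $4$-cycle}

Exchanging the edges of two factors along an alternating $4$-cycle is a
standard device in Hamiltonian factorizations of Cayley graphs \cite{BFM,We};
see \cite{SK} for a use in the Hamilton-Waterloo Problem. What matters here is
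that the same switch works whether a factor has one cycle or two.

\begin{lemma}\label{switch}
Let $F(R)$ and $F(S)$ be edge-disjoint, each having at most two cycles.
Suppose that, in two consecutive positions $i-1,i$, the row $R$ has entries
$b,c$ and the row $S$ has entries $b+1,c+1$. Then $F(R)\cup F(S)$ splits into
two Hamiltonian cycles.
\end{lemma}
\begin{proof}
Consider the four distinct vertices
\[
p=(i-1,0),\quad q=(i,b),\quad q'=(i,b+1),\quad p'=(i+1,b+c+1).
\]
The factor $F(R)$ contains $p\to q$ and $q'\to p'$, while $F(S)$ contains
$p\to q'$ and $q\to p'$. Move each of these four edges to the other factor.

Deleting $pq$ and $q'p'$ from $F(R)$ leaves two disjoint paths which cover all
vertices. Indeed, if $F(R)$ is a single cycle, we get a path from $q$ to $q'$
and a path from $p'$ to $p$. If $F(R)$ has two cycles, then $q$ and $q'$ are on
different cycles by Lemma~\ref{rows}, and we get a path from $q$ to $p$ and a
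path from $p'$ to $q'$. Either way, the new edges $pq'$ and $qp'$ join the two
paths into one cycle. The same argument, with $q$ and $q'$ interchanged,
applies to $F(S)$.
\end{proof}

\subsection{Two factorizations of $K_{12}^*$}

The following examples stand in for the $C_3$-factorization of $K_{12}^*$,
which does not exist. They are needed only when $(M,N)=(3,12)$, $v/12$ is odd
and $\beta\leq6$. (In this case the proof in the arXiv version of \cite{BDT}
appeals to Theorem~\ref{OP} with the excluded pair $(3,12)$.)

\begin{lemma}\label{twelve}
Both $(3,2)$ and $(2,3)$ belong to $\HWP(12;3,12)$.
\end{lemma}
\begin{proof}
Take the vertex set $\Z_{12}$ and delete the edges of difference $6$. For
$i=0,1,2$, the triangles $(x,x+1,x+5)$ with $x\equiv i\pmod 3$ form a
$C_3$-factor $T_i$, and these three factors partition the edges of differences
$1$, $4$ and $5$. The edges of differences $2$ and $3$ are partitioned by the
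cycles
\begin{align*}
H_1&=(0,3,1,4,7,5,2,11,9,6,8,10),\\
H_2&=(0,2,4,6,3,5,8,11,1,10,7,9).
\end{align*}
This gives $(3,2)$. To obtain $(2,3)$, split $T_0\cup H_2$ into the cycles
\begin{align*}
H_3&=(0,5,3,8,11,1,10,7,6,4,2,9),\\
H_4&=(0,2,10,9,7,11,6,3,4,8,5,1).\qedhere
\end{align*}
\end{proof}

\section{Solutions to $\HWP(C_M[n];M,Mn)$}\label{cycle}

The next lemma is the heart of the proof. We start from the ordering
$0,h,1,h+1,\ldots$ of $\Z_n$, familiar from harmonious labellings \cite{GS},
which gives a matrix with at most one non-zero row sum. We then permute one
column, as is done in \cite{KP,BDPT}. The permutation is chosen so that the
only two rows which can fail satisfy the hypothesis of Lemma~\ref{switch}.

\begin{lemma}\label{core}
If $M\geq3$ is odd and $2\leq y\leq n$, then $(n-y,y)\in\HWP(C_M[n];M,Mn)$.
\end{lemma}
\begin{proof}
Let $h=\lceil n/2\rceil$, and list the elements of $\Z_n$ as
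\[
(a_0,a_1,\ldots,a_{n-1})=(0,\ h,\ 1,\ h+1,\ 2,\ h+2,\ \ldots).
\]
Put $a_{-1}=a_{n-1}$; this is $h-1$ for odd $n$ and $-1$ for even $n$. Then
$a_{j-1}+a_j=h+j-1$ for $1\leq j<n$, and also for $j=0$ when $n$ is odd.

Let $k=1$ if $y$ is even and $k=2$ if $y$ is odd. Let $\pi$ be the permutation
of $\{0,\ldots,n-1\}$ consisting of the cycle $0\mapsto\cdots\mapsto k\mapsto0$
and the $(y-k-1)/2$ transpositions $(k+1\;\;k+2),\ldots,(y-2\;\;y-1)$. Thus
$j-\pi(j)$ equals $0$ for $j\geq y$, equals $k$ for $j=k$, and equals $\pm1$
for all other $j$. Consider the $n\times M$ matrix with rows
\[
R_j=\bigl(a_{j-1},\ \ 1-h-\pi(j),\ \ a_j,\ \
\underbrace{j,\,-j,\,\ldots,\,j,\,-j}_{M-3}\bigr),\qquad 0\leq j<n.
\]
Every column is a permutation of $\Z_n$, so the factors $F(R_j)$ form a
$2$-factorization of $C_M[n]$. Moreover,
\[
\sigma(R_j)=j-\pi(j)\qquad\text{unless $j=0$ and $n$ is even.}
\]
By Lemma~\ref{rows}, $F(R_j)$ is a $C_M$-factor for $j\geq y$, and a
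Hamiltonian cycle for $j<y$ with $j\notin\{0,k\}$. It remains to split
$F(R_0)\cup F(R_k)$ into two Hamiltonian cycles.

If $n$ is odd, then $\sigma(R_0)=-1$ and $\sigma(R_k)=k$ are coprime to $n$,
and there is nothing to do. If $n=2h$, then
\[
R_0=(-1,\ h,\ 0,\ \ldots),\qquad
R_k=\begin{cases}
(0,\ h+1,\ h,\ \ldots)&\text{if $k=1$,}\\
(h,\ h+1,\ 1,\ \ldots)&\text{if $k=2$.}
\end{cases}
\]
These rows have sums $h-1$ and $k$. Since $\gcd(h-1,2h)\leq2$ and $k\leq2$,
each of $F(R_0)$ and $F(R_k)$ has at most two cycles. In positions $k-1$ and
$k$ (counted from $0$), the entries of $R_k$ exceed those of $R_0$ by $1$.
Lemma~\ref{switch} now completes the proof.
\end{proof}

For example, when $(M,n,y)=(3,6,2)$ the rows are
\[
(5,3,0),\quad(0,4,3),\quad(3,2,1),\quad(1,1,4),\quad(4,0,2),\quad(2,5,5),
\]
with sums $2,1,0,0,0,0$. The first two factors are switched on the $4$-cycle
through $(0,0)$, $(1,5)$, $(2,3)$ and $(1,0)$.

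The case $y=0$ is known. As in \cite{BDT}, we obtain it from $K_3[n]$.

\begin{lemma}\label{zero}
If $M\geq3$ and $n\notin\{2,6\}$, then $C_M[n]$ has a $C_M$-factorization.
\end{lemma}
\begin{proof}
Take a $C_3$-factorization of $K_3[n]$ (Theorem~\ref{Liu}) and a proper
colouring $f:\Z_M\to\{0,1,2\}$ of $C_M$. Replace each triangle
$\{(0,x_0),(1,x_1),(2,x_2)\}$ by the $M$-cycle through the vertices
$(i,x_{f(i)})$, $i\in\Z_M$. This cycle contains the vertex $(i,x)$ exactly when
the triangle contains $(f(i),x)$, and it contains the edge $(i,x)(i+1,x')$
exactly when the triangle contains $(f(i),x)(f(i+1),x')$. Hence the
$C_3$-factors become $C_M$-factors which cover each edge of $C_M[n]$ once.
\end{proof}

\section{Solutions to $\HWP(v;M,Mn)$}\label{complete}

We now carry out the reduction of \cite{BDT}, beginning with the step from
$C_M[n]$ to $G[n]$.

\begin{lemma}\label{fill}
Let $M\geq3$ be odd, let $n\geq3$ with $n\neq6$, and let $G$ have a
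$C_M$-factorization with $r\geq1$ factors. If $0\leq y\leq rn$ and $y\neq1$,
then $(rn-y,y)\in\HWP(G[n];M,Mn)$.
\end{lemma}
\begin{proof}
Write $y=y_1+\cdots+y_r$ with $0\leq y_i\leq n$ and at most one term outside
$\{0,n\}$. If some term is $1$, then another is $n$, because $y\neq1$; replace
these two by $2$ and $n-1$. Now no term is $1$. The $i$-th factor of $G$ gives
a spanning union of disjoint copies of $C_M[n]$ in $G[n]$. By
Lemma~\ref{core} or Lemma~\ref{zero}, applied to every copy, this union splits
into $n-y_i$ $C_M$-factors and $y_i$ $C_{Mn}$-factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows by counting the vertices of a $C_N$-factor and the edges at
a vertex.

For sufficiency, write $N=Mn$ and $v=Ns$. By hypothesis $n\geq3$, $n\neq6$,
$s\notin\{1,2,4\}$ and $(M,s)\neq(3,6)$. Let $(t,z)=(s,M)$ if $s$ is odd and
$(t,z)=(s/2,2M)$ if $s$ is even, and put $w=zn$. Then $t\geq3$,
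$w\in\{N,2N\}$ and $v=tw$. As $v$ and $w$ have the same parity, $K_v^*$ is the
edge-disjoint union of $tK_w^*$ and $K_t[w]$. These graphs have degrees
$2\gamma$ and $2\delta$, where
\[
\gamma=\Bigl\lfloor\frac{w-1}{2}\Bigr\rfloor,\qquad
\delta=\frac{(t-1)w}{2}\geq w\geq\gamma+1,\qquad
\gamma+\delta=\alpha+\beta.
\]
Define
\[
\beta_0=\begin{cases}
\gamma&\text{if $\beta\geq\gamma+2$,}\\
0&\text{if $\beta\leq\gamma+1$ and $(M,w)\neq(3,12)$,}\\
2+(\beta\bmod 2)&\text{if $\beta\leq\gamma+1$ and $(M,w)=(3,12)$.}
\end{cases}
\]
Then $K_w^*$, and hence $tK_w^*$, splits into $\gamma-\beta_0$ $C_M$-factors
and $\beta_0$ $C_N$-factors. This follows from Theorem~\ref{OP} in the first
two cases, since $w\geq N\geq9$, and from Lemma~\ref{twelve} in the third.

Since $2\leq\beta\leq\gamma+\delta$, in all three cases $y=\beta-\beta_0$
satisfies $0\leq y\leq\delta$ and $y\neq1$. Theorem~\ref{Liu} gives a
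$C_M$-factorization of $K_t[z]$, because $M\mid z$, $(t-1)z$ is even, $z\neq2$
and $(M,t,z)\neq(3,3,6)$. It has $\delta/n$ factors, so by Lemma~\ref{fill}
the graph $K_t[w]\cong K_t[z][n]$ splits into $\delta-y$ $C_M$-factors and $y$
$C_N$-factors. Altogether we have $\gamma+\delta-\beta=\alpha$ $C_M$-factors
and $\beta$ $C_N$-factors.
\end{proof}

Together with Theorem~\ref{OP} for $\alpha=0$, this gives the final corollary
of \cite{BDT} with $\beta\geq2$ in place of $\beta\geq3$.

\begin{cor}
Let $M\geq3$ be odd, with $M\mid N$, $N\mid v$ and $v>6N>36M$. If
$\alpha\geq0$, $\beta\geq2$ and $\alpha+\beta=\lfloor\frac{v-1}{2}\rfloor$,
then $(\alpha,\beta)\in\HWP(v;M,N)$.
\end{cor}

\end{document}
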